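# Faithful Brauer induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lemke Oliver and Smith proved that every faithful irreducible character of a finite group $G$ is a rational combination of monomial characters that are induced from nilpotent subgroups and have only faithful constituents. We prove that the coefficients can be taken to be integers, which settles a question they left open. The theorem holds for an arbitrary family of normal subgroups. In the faithful case the absolute values of the integer coefficients can be made to sum to at most $|G|^7$; the previous bound, for rational coefficients, was superexponential. We also prove an extension to linear characters of subnormal subgroups, and show that the classes of inducing subgroups are optimal.

## 1. Introduction

All groups are finite and all characters are complex. We write $\theta^G$ for induction and $\chi_H$ for restriction. A character is *monomial* if it is induced from a linear character. We call it *totally faithful* if all its irreducible constituents are faithful. Let $\mathcal M(G)$ be the set of totally faithful characters $\psi^G$ with $\psi$ a linear character of a nilpotent subgroup.

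More generally, let $\mathcal N$ be a set of normal subgroups of $G$.

- $R(G;\mathcal N)$ is the $\mathbb Z$-span of the irreducible characters whose kernel contains no member of $\mathcal N$.
- $I(G;\mathcal N)$ is the $\mathbb Z$-span of those $\psi^G\in R(G;\mathcal N)$ for which $\psi$ is a linear character of a nilpotent subgroup.

### Previous results

Artin's induction theorem [A] has rational coefficients and Brauer's [B] has integer coefficients. Neither controls the kernels of the constituents of the induced characters.

Motivated by Artin $L$-functions, Lemke Oliver, Thorner and Zaman [LTZ] conjectured that $R(G;N)\otimes\mathbb Q$ is spanned by the monomial characters it contains, for a single normal subgroup $N$. They proved this in special cases. The best general results known to me are those of Lemke Oliver and Smith [LS].

1. $R(G;N)\otimes \mathbb Q=I(G;N)\otimes\mathbb Q$ for all $N\trianglelefteq G$ [LS, Theorem 2.3].
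2. Every faithful irreducible character is a $\mathbb Q$-combination of members of $\mathcal M(G)$ [LS, Theorem 1.3].
3. If $d=|G|$, the rational coefficients can be taken of absolute value at most $d^{3(d-1)/2}$ [LS, Lemma 6.1].

In [LS, Remark 1.6] they "cautiously expect" that statement 2 holds over $\mathbb Z$, and note that this does not follow directly from their method. To my knowledge it has remained open.

### New results

**Theorem A.** *For every finite group $G$ and every set $\mathcal N$ of normal subgroups,*
$$R(G;\mathcal N)=I(G;\mathcal N).$$
*In particular, every faithful irreducible character of $G$ is a $\mathbb Z$-combination of members of $\mathcal M(G)$.*

**Theorem B.** *Let $\chi$ be a faithful irreducible character of a group $G$ of order $d$. Put $D=d\,[\mathbb Q(e^{2\pi i/d}):\mathbb Q]$.*

*(a) One can write $\chi=\sum_{\phi\in\mathcal M(G)}a_\phi\phi$ with $a_\phi\in D^{-1}\mathbb Z$ and $\sum|a_\phi|\le d^2$.*

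*(b) One can write $\chi=\sum_{\phi\in\mathcal M(G)}n_\phi\phi$ with $n_\phi\in\mathbb Z$ and $\sum|n_\phi|\le d^7$.*

For example, let $K/F$ be a Galois extension of number fields of degree $d>1$, with group $G$ and a faithful irreducible character $\chi$. Theorem B and Artin reciprocity give
$$L(s,\chi)=\prod_jL(s,\psi_j)^{n_j},\qquad n_j\in\mathbb Z,\qquad \sum_j|n_j|\le d^7.$$
Here the $L(s,\psi_j)$ are entire Hecke $L$-functions of intermediate fields, and every irreducible constituent of every $\psi_j^G$ cuts out exactly $K$. The theorem of [LS] gives such a factorization only for a power of $L(s,\chi)$.

Theorem A controls the trivial character of normal subgroups. The next theorem controls all linear characters of all subnormal subgroups at once. For characters $\phi,\chi$ of $G$, write $\phi\preceq\chi$ if, for every subnormal subgroup $S$, every linear constituent of $\phi_S$ is a constituent of $\chi_S$.

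**Theorem C.** *Every irreducible character $\chi$ of $G$ is a $\mathbb Z$-combination of characters $\psi^G\preceq\chi$, where $\psi$ is a linear character of a solvable subgroup.*

Section 7 shows that every nilpotent group is needed in the general statement of Theorem A, and every solvable group in Theorem C. It also shows that elementary subgroups do not suffice for faithful characters, and that subnormality cannot be dropped.

The proofs use neither the results of [LS] nor the classification of finite simple groups. Two ideas do come from [LS]: the chain of Sylow normalizers in Case 1 of Proposition 3.2, and the factor-by-factor treatment of cosets of the socle in Section 5.

This paper concerns the induction theorem only. For the Chebotarev application of [LS], see the effective theorem in [FSW], which is conditional on the recently announced quasi-Riemann hypothesis for Dedekind zeta functions.

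## 2. Preliminaries

Let $R(G)=\mathbb Z\,\mathrm{Irr}(G)$. We use Clifford theory and the fact that irreducible characters of nilpotent groups are monomial [I, Chapter 6]. We use Brauer's theorem in the form that $R(G)$ is spanned over $\mathbb Z$ by characters induced from nilpotent subgroups [I, Chapter 8].

**Mackey's formula.** If $\theta$ is a character of $H\le G$ and $\lambda$ is a linear character of $S\le G$, then
$$\langle(\theta^G)_S,\lambda\rangle=\sum_{g\in S\backslash G/H}\big\langle\theta_{H\cap S^g},(\lambda^g)_{H\cap S^g}\big\rangle. \tag{1}$$

Say that a character $\phi$ *avoids* $S$ if $\langle\phi_S,1_S\rangle=0$. A character lies in $R(G;\mathcal N)$ exactly when it avoids every $N\in\mathcal N$. Put $\mathcal N_H=\{H\cap N:N\in\mathcal N\}$. For a character $\theta$ of $H$, formula (1) gives
$$\theta^G\in R(G;\mathcal N)\iff\theta\in R(H;\mathcal N_H). \tag{2}$$
In particular, induction maps $I(H;\mathcal N_H)$ into $I(G;\mathcal N)$. Theorem A holds for nilpotent groups, since their irreducible characters are monomial.

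**Deflation.** Fix $N\trianglelefteq G$, and write $\bar H=HN/N$ for $H\le G$. Then
$$R(H)=R(H;H\cap N)\oplus \operatorname{Inf}R(\bar H),$$
where $\operatorname{Inf}$ denotes inflation. Let $\operatorname{def}_H:R(H)\to R(\bar H)$ be the projection. It is adjoint to inflation. Since inflation commutes with restriction, Frobenius reciprocity gives
$$\operatorname{def}_K(\theta^K)=(\operatorname{def}_H\theta)^{\bar K}\qquad(H\le K\le G,\ \theta\in R(H)). \tag{3}$$

**Projection.** Let $M\trianglelefteq G$ and let $\Theta\subseteq\mathrm{Irr}(M)$ be $G$-stable. Let $\pi_\Theta:R(G)\to R(G)$ fix the irreducible characters lying over $\Theta$ and kill the others.

**Lemma 2.1.** *If $M\le K\le G$ and $\theta\in\mathrm{Irr}(K)$, then $\pi_\Theta(\theta^G)$ is $\theta^G$ or $0$.*

*Consequently, suppose that $\chi\in\mathrm{Irr}(G)$ equals $\sum a_j\theta_j^G$, where the $\theta_j$ are irreducible characters of subgroups containing $M$. The equality persists if we keep only the terms for which $(\theta_j^G)_M$ and $\chi_M$ have the same irreducible constituents.*

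*Proof.* By Clifford's theorem, the constituents of $(\theta^G)_M$ form a single $G$-orbit. This gives the first assertion. For the second, apply $\pi_\Theta$ with $\Theta$ the set of constituents of $\chi_M$. ∎

## 3. Nilpotent supplements

In this section $N\trianglelefteq G$ and $G/N$ is nilpotent. A *supplement* is a subgroup $K$ with $KN=G$. If $K$ is a supplement, then the supplements contained in $K$ are exactly the supplements to $K\cap N$ in $K$.

**Lemma 3.1.** *If $K$ is a supplement and $P$ is a Sylow subgroup of $K$, then $\mathbf N_K(P)$ is a supplement. Every supplement contains a nilpotent supplement.*

*Proof.* Since $K/(K\cap N)$ is nilpotent, $P(K\cap N)$ is normal in $K$. The Frattini argument gives $K=\mathbf N_K(P)(K\cap N)$. It follows that all Sylow subgroups of a minimal supplement are normal in it. ∎

**Proposition 3.2.** *Any two nilpotent supplements are joined by a finite sequence of nilpotent supplements in which consecutive terms are conjugate in $G$ or comparable under inclusion.*

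*Proof.* Call two nilpotent supplements equivalent if they are so joined. We use induction on $|G|$. If $G$ is nilpotent, all are equivalent to $G$. If $N=G$, all are equivalent to $1$. Assume that neither holds.

By Lemma 3.1 and induction, the nilpotent supplements inside a proper supplement $K$ exist and lie in a single equivalence class. Denote this class by $[K]$. If two proper supplements $K,K'$ are conjugate or comparable, then $[K]=[K']$. We must show that $[H]$ does not depend on the nilpotent supplement $H$.

*Case 1: $G$ has no nontrivial abelian normal subgroup.* Fix a prime $p$ dividing $[G:N]$. Let $P_0\neq1$ be the Sylow $p$-subgroup of $H$. Recursively, put $K_i=\mathbf N_G(P_i)$ and let $P_{i+1}\ge P_i$ be a Sylow $p$-subgroup of $K_i$.

Each $K_i$ is proper, since otherwise $Z(P_i)$ would be a nontrivial abelian normal subgroup. The group $K_0$ contains $H$, so it is a supplement. If $K_i$ is a supplement, then so is $K_i\cap K_{i+1}=\mathbf N_{K_i}(P_{i+1})$, by Lemma 3.1. Hence all the $K_i$ are supplements, and
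$$[H]=[K_0]=[K_1]=\cdots .$$
The $P_i$ increase strictly until they reach a Sylow $p$-subgroup $P$ of $G$. Thus $[H]=[\mathbf N_G(P)]$, which is independent of $H$ by Sylow's theorem.

In the remaining cases, fix an abelian minimal normal subgroup $V$. It is a $p$-group for some prime $p$.

*Case 2: $G/V$ is not nilpotent.* Let $H,H'$ be nilpotent supplements. By induction, $HV/V$ and $H'V/V$ are joined by a sequence of nilpotent supplements to $NV/V$ in $G/V$. The preimages of its terms are proper supplements to $N$ in $G$. So $[H]=[HV]=[H'V]=[H']$.

*Case 3: $G/V$ is nilpotent.* We follow the pattern of the conjugacy proof for Carter subgroups [C]. We have $V\le N$, since otherwise $G$ would embed in the nilpotent group $G/V\times G/N$.

Let $W/V$ be the Hall $p'$-subgroup of $G/V$. By the Schur–Zassenhaus theorem, $V$ has a complement $Y$ in $W$, unique up to conjugacy. Put $C=\mathbf N_G(Y)$. The Frattini argument gives $CV=G$, so $C$ is a supplement. It is proper: otherwise $G/Y$ would be a $p$-group, and $G$ would embed in the nilpotent group $G/V\times G/Y$.

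If $HV=G$, the Hall $p'$-subgroup of $H$ is a complement to $V$ in $W$. So $H$ lies in a conjugate of $C$, and $[H]=[C]$.

If $HV<G$, Dedekind's law gives $(C\cap HV)V=HV$. As $V\le N$, the group $C\cap HV$ is a supplement. Hence $[H]=[HV]=[C\cap HV]=[C]$. ∎

## 4. Proof of Theorem A

### One normal subgroup

**Proposition 4.1.** *$R(G;N)=I(G;N)$ for every $N\trianglelefteq G$.*

*Proof.* By Brauer's theorem for $G/N$, we have $1_G=\sum\mu_j^G$, where $\mu_j\in R(K_j/N)$ and each $K_j/N$ is nilpotent. If $\xi\in R(G;N)$, then
$$\xi=\sum_j(\xi_{K_j}\mu_j)^G,\qquad \xi_{K_j}\mu_j\in R(K_j;N).$$
So we may assume that $\bar G=G/N$ is nilpotent.

Write $I=I(G;N)$. For each nilpotent $H\le G$, define a homomorphism
$$j_H:R(\bar H)\to R(G)/I,\qquad j_H(\alpha)=(\operatorname{Inf}\alpha)^G+I,$$
where $\alpha$ is inflated to $H$. Since $H$ is nilpotent, induction maps $R(H;H\cap N)$ into $I$. Therefore
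$$\theta^G+I=j_H(\operatorname{def}_H\theta)\qquad(\theta\in R(H)). \tag{4}$$
Let $H\le K$ be nilpotent. Applying (4) for $K$ to $(\operatorname{Inf}\alpha)^K$, and using (3), gives
$$j_H(\alpha)=j_K(\alpha^{\bar K})\qquad(\alpha\in R(\bar H)). \tag{5}$$

We claim that $j_H=j_K$ whenever $H,K$ are nilpotent and $HN=KN$. By Proposition 3.2 for the group $HN$, it suffices to treat the cases $H\le K$ and $K=H^g$ with $g\in HN$. The first is (5). In the second, $g$ induces an inner automorphism of $\bar H=\bar K$. The inflations of $\alpha$ to $H$ and to $K$ are therefore conjugate under $g$, and induce the same element of $R(G)$. This proves the claim.

Fix a nilpotent supplement $C$ to $N$ in $G$. For any nilpotent $H$, we have $(C\cap HN)N=HN$. The claim and (5) give
$$j_H(\alpha)=j_{C\cap HN}(\alpha)=j_C(\alpha^{\bar G}).$$
Together with (3) and (4), this shows that
$$\xi+I=j_C(\operatorname{def}_G\xi)$$
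whenever $\xi$ is induced from a nilpotent subgroup. By Brauer's theorem, the identity holds for all $\xi\in R(G)$. If $\xi\in R(G;N)$, then $\operatorname{def}_G\xi=0$, so $\xi\in I$. ∎

### An arbitrary family

We prove Theorem A by induction on $|G|$. We may assume that $G$ is not nilpotent and that $1\notin\mathcal N$. Then every totally faithful character lies in $R(G;\mathcal N)$. By (2) and induction:

$(*)$ *If $\theta$ is a character of a proper subgroup and $\theta^G\in R(G;\mathcal N)$, then $\theta^G\in I(G;\mathcal N)$.*

**Step 1: every faithful $\chi\in\mathrm{Irr}(G)$ lies in $I(G;\mathcal N)$.**

By $(*)$, it suffices to write $\chi$ as a $\mathbb Z$-combination of totally faithful characters induced from proper subgroups. Note that a character is totally faithful exactly when it avoids every minimal normal subgroup.

Suppose first that $G$ has a nonabelian minimal normal subgroup $N$. Put $M=\mathbf C_G(N)$. Then $M$ contains every other minimal normal subgroup. Also $G/M$ is not nilpotent, because $N$ embeds in it.

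By Proposition 4.1, $\chi$ is a $\mathbb Z$-combination of characters $\psi^G$ avoiding $N$, each induced from a nilpotent subgroup $H$. Each $HM$ is proper. Decompose each $\psi^{HM}$ into irreducibles $\theta$. Every $\theta^G$ is a summand of some $\psi^G$, so it avoids $N$.

Now apply Lemma 2.1. For each surviving term, $(\theta^G)_M$ has the same constituents as $\chi_M$. So $\theta^G$ also avoids all the other minimal normal subgroups, as required.

Suppose instead that the socle $A$ of $G$ is abelian. If $\chi_A$ is not homogeneous, then $\chi$ itself is induced from a proper subgroup. Otherwise $A$ acts by scalars, so $A$ is central because $\chi$ is faithful. In that case $HA$ is nilpotent whenever $H$ is. By Brauer's theorem, $\chi$ is then a $\mathbb Z$-combination of characters induced from irreducible characters of nilpotent, hence proper, subgroups containing $A$. Lemma 2.1 with $M=A$ leaves only totally faithful terms.

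**Step 2: every nonfaithful irreducible $\chi\in R(G;\mathcal N)$ lies in $I(G;\mathcal N)$.**

Suppose that $G/V$ is not nilpotent for some minimal normal subgroup $V\le\ker\chi$. Apply induction to $G/V$ and the family $\{NV/V:N\in\mathcal N\}$, and inflate. This writes $\chi$ as a $\mathbb Z$-combination of characters in $R(G;\mathcal N)$ induced from subgroups $K\ge V$ with $K/V$ nilpotent. These subgroups are proper, so $(*)$ applies.

We may therefore assume that $G/V$ is nilpotent for every minimal normal subgroup $V\le\ker\chi$. Fix one such $V$, and consider any minimal normal subgroup $U\neq V$ of $G$.

- The group $UV/V$ is minimal normal in the nilpotent group $G/V$, hence central there. So $[U,G]\le U\cap V=1$, and $U\le Z(G)$.
- We have $U\not\le\ker\chi$, since otherwise $G$ would embed in the nilpotent group $G/U\times G/V$.

Choose a nilpotent subgroup $C$ with $CV=G$, using Lemma 3.1. Replacing $C$ by $CZ(G)$, we may assume $Z(G)\le C$. By (3) for the normal subgroup $V$,
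$$(\chi_C)^G=\chi+\rho,$$
where $\rho$ is a character avoiding $V$. The center $Z(G)$ acts in $(\chi_C)^G$ by the same scalars as in $\chi$, so $\rho$ also avoids every $U$ as above. Hence $\rho$ is totally faithful, and $\rho\in I(G;\mathcal N)$ by Step 1.

Moreover $\chi+\rho\in R(G;\mathcal N)$ is induced from the proper subgroup $C$, so it lies in $I(G;\mathcal N)$ by $(*)$. Subtracting gives $\chi\in I(G;\mathcal N)$.

The last assertion of Theorem A is the case where $\mathcal N$ consists of all minimal normal subgroups. ∎

## 5. Proof of Theorem B

We may assume $d\geq2$. Write $\mathcal M=\mathcal M(G)$. The socle of $G$ is
$$A\times N_1\times\cdots\times N_k,$$
where $A$ is the product of the abelian minimal normal subgroups and the $N_i$ are the nonabelian minimal normal subgroups. Put $N=N_1\cdots N_k$. We allow $k=0$.

Let $\lambda$ be a linear constituent of $\chi_A$, with inertia group $T\ge AN$. By the Clifford correspondence, $\chi=\tau^G$ for some $\tau\in\mathrm{Irr}(T)$ with $\tau_A=\tau(1)\lambda$. Since $\chi$ avoids every minimal normal subgroup, $\tau$ avoids every $N_i$. For the same reason, $\lambda$ is nontrivial on every minimal normal subgroup $U\le A$ of $G$.

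### Step 1: a group algebra identity

For $b\in\mathbb CG$, put $\Phi(b)=\sum_{\eta\in\mathrm{Irr}(G)}\eta(b)\,\eta$. The map $\Phi$ is linear and is invariant under conjugation of $b$ by elements of $G$. Frobenius reciprocity gives
$$\Phi(b)=\sum_{\theta\in\mathrm{Irr}(H)}\theta(b)\,\theta^G\qquad(H\le G,\ b\in\mathbb CH). \tag{6}$$

For $B\le A$, put $e_B=|B|^{-1}\sum_{a\in B}\overline{\lambda(a)}\,a$. Let $X$ be a transversal for $AN$ in $T$. Applying (6) to $\sum_{y\in T}\overline{\tau(y)}\,y$ gives
$$[T:A]\,\chi=\sum_{x\in X}\sum_{n\in N}\overline{\tau(xn)}\,\Phi(xne_A).$$

Write $n=n_1\cdots n_k$ with $n_i\in N_i$. Since $\tau$ avoids $N_i$, we have $\sum_{n_i\in N_i}\tau(yn_i)=0$ for all $y\in T$. In the expansion of $\prod_i(n_i-1)$, every term other than $n$ is independent of some $n_i$, and so contributes zero to the sum. Hence
$$[T:A]\,\chi=\sum_{x\in X}\sum_{n\in N}\overline{\tau(xn)}\,\Phi\big(x(n_1-1)\cdots(n_k-1)e_A\big). \tag{7}$$
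Fix $x$ and $n$ for Steps 2–4.

### Step 2: shrinking the abelian part

Consider the endomorphism $\delta(a)=a^{-1}a^x$ of $A$. By Fitting's lemma, $A=B\times B^*$, where $B=\ker\delta^m$ and $B^*=\operatorname{im}\delta^m$ for large $m$, and $\delta$ is bijective on $B^*$. The group $\langle x\rangle B$ is nilpotent, because $\delta$ is nilpotent on $B$. Since $x$ fixes $\lambda$, the character $\lambda$ is trivial on $B^*$.

A minimal normal subgroup $U\le A$ is $\delta$-stable, so $U=(U\cap B)\times(U\cap B^*)$. Therefore
$$\lambda\text{ is nontrivial on }U\cap B. \tag{8}$$

The group $N$ centralizes $A$. So for $y\in xN$ and $a\in B^*$ we have $aya^{-1}=y\,\delta(a)$. It follows that
$$ye_A=\frac1{|B^*|}\sum_{a\in B^*}a(ye_B)a^{-1},$$
and thus $\Phi(ye_A)=\Phi(ye_B)$. We may therefore replace $e_A$ by $e_B$ in our term of (7).

### Step 3: short paths in the nonabelian parts

Form a graph whose vertices are the orbits of $N_i$ acting on $xN_i$ by conjugation. Join two orbits if they have representatives that generate a nilpotent group. We claim that this graph is connected.

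Put $\Gamma=\langle x\rangle N_i$. For $y\in xN_i$ we have $\Gamma=\langle y\rangle N_i$, so the vertices are conjugacy classes of $\Gamma$. Each nilpotent supplement to $N_i$ in $\Gamma$ meets $xN_i$, and the vertices it meets are pairwise adjacent. It therefore determines a connected component. Conjugate or comparable nilpotent supplements determine the same component, so by Proposition 3.2 they all do. Every $y\in xN_i$ lies in the nilpotent supplement $\langle y\rangle$. This proves the claim.

Since $Z(N_i)=1$, at most one orbit is a singleton. The graph thus has at most $(|N_i|+1)/2$ vertices. Follow a shortest path from the orbit of $x$ to that of $xn_i$. This writes $n_i-1$ as a telescoping sum of differences $v-u$, with $u,v\in N_i$, of two types:

- **type I:** $xu$ and $xv$ are conjugate under $N_i$;
- **type II:** $\langle xu,xv\rangle$ is nilpotent.

There is one difference of type II for each edge of the path, so there are at most $|N_i|/2$ of them.

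### Step 4: expanding the product

The element $x(n_1-1)\cdots(n_k-1)e_B$ is now a sum of elements
$$b=x(v_1-u_1)\cdots(v_k-u_k)e_B.$$

Suppose that some $v_i-u_i$ is of type I. Then $b=xv_ic-xu_ic$, where $c\in\mathbb CG$ commutes with $N_i$. The two terms are conjugate, so $\Phi(b)=0$.

There remain at most $2^{-k}|N|$ elements $b$, in which all differences are of type II. For such a $b$, let $H$ be generated by $B$ and the elements $xw_1\cdots w_k$ with $w_i\in\{u_i,v_i\}$. The natural map
$$G\longrightarrow G/N\times\prod_{i=1}^kG\Big/\Big(A\prod_{j\ne i}N_j\Big)$$
is injective. The image of $H$ in the first factor is that of $\langle x\rangle B$. Its image in the factor indexed by $i$ is that of $\langle xu_i,xv_i\rangle$. Hence $H$ is nilpotent.

The group $H$ contains $y=xu_1\cdots u_k$ and each $z_i=u_i^{-1}v_i$, and
$$b=y(z_1-1)\cdots(z_k-1)e_B.$$
Let $\theta\in\mathrm{Irr}(H)$.

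- If $H\cap N_i\le\ker\theta$, then $z_i-1$ acts as zero in $\theta$.
- If $H\cap U\le\ker\theta$ for a minimal normal subgroup $U\le A$, then $e_B$ acts as zero, by (8).

So $\theta(b)\ne0$ implies that $\theta^G$ is totally faithful, by (2). As $\theta$ is monomial, we then have $\theta^G\in\mathcal M$.

The group $H$ normalizes $B$ and fixes $\lambda$. Thus $e_B$ is a central idempotent of $\mathbb CH$, and it acts in $\theta$ as $0$ or $1$. Consequently $\theta(b)$ is either zero or a signed sum of $2^k$ values of $\theta$. In particular $\theta(b)\in\mathbb Z[\zeta]$, where $\zeta=e^{2\pi i/d}$. For every $\sigma\in\mathrm{Gal}(\mathbb Q(\zeta)/\mathbb Q)$,
$$\sum_{\theta}|\sigma(\theta(b))|\le2^k\sum_\theta\theta(1)\le2^kd. \tag{9}$$

### Step 5: proof of (a)

The function $\sigma\circ\bar\tau$ is an irreducible character of $T$, and its absolute value is constant on cosets of $A$. Orthogonality and the Cauchy–Schwarz inequality give
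$$\sum_{x\in X}\sum_{n\in N}\big|\sigma\big(\overline{\tau(xn)}\big)\big|\le[T:A].$$
Combining this with (6), (7) and (9), we obtain $[T:A]\chi=\sum_{\phi\in\mathcal M}c_\phi\phi$, where $c_\phi\in\mathbb Z[\zeta]$ and
$$\sum_\phi|\sigma(c_\phi)|\le[T:A]\cdot2^{-k}|N|\cdot2^kd\le[T:A]\,d^2\qquad\text{for all }\sigma.$$

In the basis $\mathrm{Irr}(G)$, this identity is a system of linear equations for the $c_\phi$ with integer coefficients. It therefore remains true when all the $c_\phi$ are replaced by $\sigma(c_\phi)$. Averaging over $\sigma$ proves (a), with
$$a_\phi=\frac{\operatorname{Tr}_{\mathbb Q(\zeta)/\mathbb Q}(c_\phi)}{[T:A]\,[\mathbb Q(\zeta):\mathbb Q]}.$$

### Step 6: proof of (b)

Let $\Lambda$ be the lattice with basis the faithful irreducible characters. Let $\|\cdot\|$ be the $\ell^1$-norm in this basis. The rank of $\Lambda$ is at most $d$, and $D\le d^2$.

By Theorem A, $\mathcal M$ generates $\Lambda/D\Lambda$, a group of order at most $d^{2d}$. Choose generators $\phi_1,\dots,\phi_s\in\mathcal M$ of this group successively, each outside the subgroup generated by its predecessors. Then $s\le2d\log_2d$, and we can write
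$$\chi=\sum_{j=1}^sm_j\phi_j+D\xi,\qquad m_j\in\mathbb Z,\quad|m_j|\le D/2,\quad\xi\in\Lambda.$$
The regular character is not totally faithful, so $\|\phi_j\|\le\phi_j(1)\le d/2$. Hence $D\|\xi\|\le1+sDd/4$.

Apply (a) to each irreducible character occurring in $\xi$. This writes $D\xi$ as a $\mathbb Z$-combination of $\mathcal M$ whose coefficients have absolute sum at most $d^2D\|\xi\|$. The total for $\chi$ is at most
$$\frac{sD}2+d^2+\frac{sDd^3}4\le d^3\log_2d+d^2+\tfrac12d^6\log_2d\le d^7.\qquad∎$$

## 6. Proof of Theorem C

The relation $\preceq$ is transitive, and every summand of a character $\phi$ is $\preceq\phi$. It is preserved by inflation, and by multiplying both sides by a linear character. It is also preserved by induction from a subgroup $K$. This follows from (1), since $K\cap S^g$ is subnormal in $K$ when $S$ is subnormal in $G$.

Recall that a *component* is a subnormal quasisimple subgroup. Let $E(G)$ be the product of the components, $F(G)$ the Fitting subgroup, and $F^*(G)=F(G)E(G)$. We use the following standard facts [KS, Chapters 6 and 8].

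- **(F1)** If $L$ is a component and $S$ is subnormal, then $L\le S$ or $[L,S]=1$. Also $Z(L)\le Z(E(G))$.
- **(F2)** The nonabelian simple subnormal subgroups are exactly the simple direct factors of the nonabelian minimal normal subgroups.
- **(F3)** $\mathbf C_G(F^*(G))=Z(F^*(G))$, and every nilpotent subnormal subgroup lies in $F(G)$.
- **(F4)** If a $p'$-group $X$ acts on a $p$-group $P$, then $[P,X]\trianglelefteq P$ and $[[P,X],X]=[P,X]$.

An irreducible character is *primitive* if it is not induced from a proper subgroup. Its restriction to any normal subgroup is then homogeneous. If it is also faithful, every abelian normal subgroup is central.

**Lemma 6.1.** *Let $\chi\in\mathrm{Irr}(G)$ be faithful and primitive, and let $\omega$ be the constituent of its restriction to $Z=Z(G)$. Let $\phi$ be a character with $\phi_Z=\phi(1)\omega$ that avoids every nonabelian simple subnormal subgroup. Then $\phi\preceq\chi$.*

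*Proof.* Let $S$ be subnormal, and suppose that $\phi_S$ has a linear constituent. We first show that $S\le F=F(G)$.

The derived subgroup $S'$ fixes a nonzero vector in a representation affording $\phi$. Since $\omega$ is faithful, $S'\cap Z=1$. By hypothesis, $S'$ contains no nonabelian simple subnormal subgroup of $G$.

If a component $L$ lay in $S$, then $L\le S'$ and $Z(L)\le S'\cap Z(E(G))\le S'\cap Z=1$. So $L$ would be simple, which is excluded. By (F1), $S$ centralizes $E(G)$.

Let $p$ be a prime, let $X$ be a $p'$-subgroup of $S$, and put $U=[O_p(G),X]$. Then $U=[U,X]$ by (F4). Take a chain $S=S_0\trianglelefteq\cdots\trianglelefteq S_r=G$. If $U\le S_{j+1}$, then $U=[U,X]\le S_j$. Hence $U\le S$, and so $U=[U,X]\le S'$.

Thus $U$ is a normal subgroup of $O_p(G)$ that meets $Z(O_p(G))\le Z$ trivially. This forces $U=1$. So $S$ induces a $p$-group of automorphisms on $O_p(G)$, for every $p$.

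It follows that $S/\mathbf C_S(F^*(G))$ is nilpotent. By (F3), $\mathbf C_S(F^*(G))\le Z(F^*(G))\le Z$. So $S$ is nilpotent, and $S\le F$.

It remains to show that $\phi_F$ is a positive multiple of $\chi_F$. If $F$ had class $c\geq3$, the term $\gamma_{c-1}(F)$ of its lower central series would be abelian, normal in $G$ and noncentral. So $F'\le Z(F)=Z$. For $x\in F\setminus Z$, choose $y\in F$ with $z=[x,y]\ne1$. Then
$$\phi(x)=\phi(x^y)=\phi(xz)=\omega(z)\phi(x),$$
so $\phi(x)=0$. Likewise $\chi(x)=0$. On $Z$, both characters are positive multiples of $\omega$. ∎

**Lemma 6.2.** *Let $N=L_1\times\cdots\times L_m$ be a nonabelian minimal normal subgroup of $G$, with the $L_j$ simple, and put $M=\mathbf C_G(N)$. Suppose that $\chi\in\mathrm{Irr}(G)$ avoids every $L_j$. Then $\chi$ is a $\mathbb Z$-combination of characters $\theta^G$ that avoid every $L_j$, where $\theta\in\mathrm{Irr}(K)$ and $M\le K<G$.*

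*Proof.* By Proposition 4.1, $\chi$ is a $\mathbb Z$-combination of characters $\psi^G$ avoiding $N$, each induced from a nilpotent subgroup $H$.

Fix such an $H$. The group $HM\cap N$ embeds in $HM/M$, so it is nilpotent. Let $Q_j$ be its projection to $L_j$, and put $Q=Q_1\times\cdots\times Q_m$. Then $Q$ is nilpotent and is normalized by $HM$.

Put $K=HMQ$. By Dedekind's law $K\cap N=Q$, so $K\cap L_j=Q_j$. The group $K/M$ is solvable while $G/M$ is not, so $K<G$.

Decompose each $\psi^K$ into irreducibles $\theta$. By (2), every such $\theta$ avoids $Q$. Choose a constituent $\alpha=\alpha_1\times\cdots\times\alpha_m$ of $\theta_Q$, and put
$$J=\{j:\alpha_j=1_{Q_j}\}\subsetneq\{1,\dots,m\}.$$

Suppose that $J=\emptyset$. All constituents of $\theta_Q$ are $K$-conjugate to $\alpha$, so $\theta$ avoids every $K\cap L_j$. By (1), $\theta^G$ avoids every $L_j$, and this term has the required form.

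Suppose that $J\ne\emptyset$. The group $G$ permutes the $L_j$ transitively, so the stabilizer $G_J$ of $J$ is a proper subgroup. It contains $MN$, and it contains the inertia group of $\alpha$ in $K$. By the Clifford correspondence, $\theta^G$ is induced from a character of $G_J$.

Thus $\chi=\xi_1+\xi_2$, where $\xi_1$ has the required form and $\xi_2$ is a $\mathbb Z$-combination of characters $\eta^G$. Here each $\eta$ is an irreducible character of a proper subgroup containing $MN$.

Let $\Theta$ be the set of irreducible characters of $N$ that avoid every $L_j$. The projection $\pi_\Theta$ fixes $\chi$ and $\xi_1$. By Lemma 2.1 it fixes or kills each $\eta^G$, and those it fixes avoid every $L_j$. So $\chi=\xi_1+\pi_\Theta(\xi_2)$ has the required form. ∎

*Proof of Theorem C.* We use induction on $|G|$. Since $\preceq$ is transitive and preserved by induction, we have:

$(**)$ *If $\theta$ is an irreducible character of a proper subgroup and $\theta^G\preceq\chi$, then $\theta^G$ is a $\mathbb Z$-combination of characters of the kind required for $\chi$.*

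**Nonlinear $\chi$.** If $\chi$ is imprimitive, apply $(**)$.

If $\chi$ is not faithful, apply induction to $G/\ker\chi$ and inflate. This writes $\chi$ as a $\mathbb Z$-combination of monomial characters $\psi^G\preceq\chi$. None of them is linear, as one sees by taking $S=G$. So the inducing subgroups are proper, and $(**)$ applies.

Assume now that $\chi$ is faithful and primitive. In particular, $G$ is not nilpotent. On each nonabelian minimal normal subgroup, $\chi$ restricts to a multiple of a nontrivial $G$-invariant irreducible character. Since $G$ permutes the simple factors transitively, $\chi$ avoids every one of them.

Suppose that $G$ has a nonabelian minimal normal subgroup $N$. Apply Lemma 6.2, and then Lemma 2.1 with $M=\mathbf C_G(N)$. The group $M$ contains $Z(G)$ and all the other minimal normal subgroups. By (F2), every surviving $\theta^G$ satisfies the hypotheses of Lemma 6.1. So $\theta^G\preceq\chi$, and $(**)$ applies.

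Suppose that $G$ has no such $N$. By Brauer's theorem, $\chi$ is a $\mathbb Z$-combination of characters induced from irreducible characters of nilpotent subgroups containing $Z(G)$. Apply Lemma 2.1 with $M=Z(G)$, then Lemma 6.1, and then $(**)$.

**Linear $\chi$.** After twisting, we may assume $\chi=1_G$. If $G$ is solvable there is nothing to prove. Otherwise we claim that $(1_C)^G\preceq1_G$ for some proper subgroup $C$.

To prove the claim, we may factor out the solvable radical. Let $N=L_1\times\cdots\times L_m$ be a minimal normal subgroup, which is now nonabelian. Let $P=\prod_j(P\cap L_j)$ be a nontrivial Sylow subgroup of $N$. Put $C=\mathbf N_G(P)$, a proper subgroup.

Let $S$ be subnormal, and let $Y$ be the product of those $L_j$ that lie in $S$. Then $Y$ is a perfect normal subgroup of $S$, and $S$ centralizes the other $L_j$ by (F1). Thus $\mathbf N_S(P\cap Y)\le C$. The Frattini argument gives
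$$S=Y\,\mathbf N_S(P\cap Y)=S'(S\cap C).$$
So a nontrivial linear character of $S$ is nontrivial on $S\cap C$. The same holds for all conjugates of $S$, and the claim follows from (1).

Finally, write $1_G=(1_C)^G-\rho$. Each irreducible constituent $\eta$ of $\rho$ is nontrivial and satisfies $\eta\preceq1_G$. It is therefore nonlinear. Apply the nonlinear case to each $\eta$, and $(**)$ to $(1_C)^G$. ∎

## 7. Sharpness

Each of the following obstructions persists even if rational coefficients are allowed.

**7.1. Every nilpotent group is needed in Theorem A.** Let $G$ be nilpotent. Choose a linear character $\chi$ whose order is the product of the primes dividing $|G|$. Let $\mathcal N$ consist of the normal subgroups not contained in $\ker\chi$. Then $\chi\in R(G;\mathcal N)$.

Suppose that $\chi$ is a constituent of some $\psi^G\in R(G;\mathcal N)$, where $\psi$ is a linear character of $H<G$. There is a linear character $\mu$ of $G$, of prime order $p$, that is trivial on $H$. Every $\chi\mu^i$ is a constituent of $\psi^G$. Hence $\ker(\chi\mu^i)\le\ker\chi$, that is, $\chi\in\langle\chi\mu^i\rangle$.

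Taking $p$-parts gives $\chi_p\in\langle\chi_p\mu^i\rangle$ for all $i$. The case $i=1$ forces $\mu\in\langle\chi_p\rangle$. But then $\chi_p\mu^i=1$ for some $i$, a contradiction. So every expression for $\chi$ as in Theorem A must use $H=G$.

**7.2. Elementary subgroups do not suffice for faithful characters.** Let $G=S_3\times S_3\times D_{10}\times D_{10}$, where $D_{10}$ is dihedral of order $10$. The product of four irreducible characters of degree $2$, one from each factor, is faithful and irreducible.

If a character induced from $H$ is totally faithful, then by (2) the group $H$ contains every normal subgroup of prime order. So $H\ge C_3^2\times C_5^2$, and $H$ is not elementary.

**7.3. Every solvable group is needed in Theorem C.** Let $G$ be solvable and let $\phi\preceq1_G$. If $\phi$ is trivial on the term $G^{(i+1)}$ of the derived series, then its constituents on $G^{(i)}$ are linear, hence trivial. So $\phi$ is a multiple of $1_G$. A monomial character contains $1_G$ at most once. Hence a monomial character $\psi^G\preceq1_G$ must be induced from $G$ itself.

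**7.4. Subnormality cannot be dropped.** Let $G=A_5$ and let $S$ be a Sylow $2$-subgroup. An irreducible character $\chi$ of degree $3$ avoids $S$, and it is irrational on elements of order $5$.

The subgroups of order divisible by $5$ are $C_5$, $D_{10}$ and $A_5$, and the last two have only rational linear characters. So any rational expression of $\chi$ in monomial characters involves a character induced from $C_5$. By (1), no such character avoids $S$.
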